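\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\ko}{{\sf k}}
\newcommand{\II}{{\rm II}}
\newcommand{\id}{{\rm id}}
\newcommand{\lon}{\longrightarrow}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Second fundamental forms and projective structures on moduli
spaces of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Merkulov and Pedersen that the
moduli space of a complete family of compact complex hypersurfaces $X_t$
with $H^1(X_t,\cO_{X_t})=0$ has a canonical projective structure, for which
the members passing through any given point form a totally geodesic
submanifold. Both the existence and the canonicity are read off from one
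exact sequence.
\end{abstract}

\sloppy
\paragraph{1. Projective structures.}
All functions, tensors and connections below are holomorphic, and all
connections are torsion-free. On a complex manifold $M$ write $\Omega$ for
the sheaf of 1-forms, $S^2\Omega$ for that of symmetric bilinear forms, and
$a\odot b=a\otimes b+b\otimes a$. The difference of two connections is a
section $A$ of $TM\otimes S^2\Omega$. They are {\em projectively
equivalent} if
$$
A=b\odot\id,\qquad\mbox{that is,}\qquad A(u,v)=b(u)\,v+b(v)\,u,
$$
for a 1-form $b$; they then have the same unparameterized geodesics
\cite{Hitchin}. A {\em projective structure} is given by connections on the
sets of an open cover which are projectively equivalent on the overlaps. A
submanifold is {\em totally geodesic} if every geodesic tangent to it at a
point remains in it near that point.

The Hessian of a function $f$ is the symmetric form
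$\nabla df(u,v)=u(vf)-(\nabla_uv)f$. Directly from this definition,
\begin{align}
(\nabla+A)\,df&=\nabla df-df\circ A, \label{change}\\
\nabla d(gf)&=g\,\nabla df+dg\odot df+f\,\nabla dg, \label{leibniz}\\
(f\circ\gamma)''&=\nabla df(\gamma',\gamma'), \label{along}
\end{align}
where $g$ is a function and $\gamma$ an affinely parameterized geodesic.

\paragraph{2. Families of compact complex hypersurfaces.}
Hypersurfaces are taken to be non-singular and, when compact, connected. An
analytic family $\{X_t\mid t\in M\}$ of compact hypersurfaces in a complex
manifold $Y$ is a hypersurface $F\subset Y\times M$ with projections
$$
Y\stackrel{\mu}{\longleftarrow}F\stackrel{\nu}{\lon}M,
$$
where $\nu$ is a proper submersion with fibres $X_t$. For $y\in Y$ let $P_y$
be the non-singular part of the analytic set
$\nu(\mu^{-1}(y))=\{t\in M\mid y\in X_t\}$.

The letter $f=f(y,t)$ will denote a local defining function of $F$, that is,
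a local generator of its ideal. {\em On $Y\times M$ the operators $d$ and
$\nabla$ act on the variable $t$ only.} The normal bundle $N_F$ of $F$
restricts on $X_t$ to the normal bundle $N_t$ of $X_t$ in $Y$. Each $f$
trivializes $N_F$ locally, and replacing $f$ by $gf$ multiplies the
component of a section by $g$. Since $d(gf)=g\,df$ on $F$, the differentials
of the defining functions form one global section
$$
df\in H^0(F,N_F\otimes\nu^*\Omega).
$$
Up to a sign convention, $v\mapsto df(v)$ is the Kodaira map
$\ko_t:T_tM\to H^0(X_t,N_t)$. The family is {\em complete} if every $\ko_t$
is an isomorphism.

We quote two classical theorems. Kodaira's theorem \cite{Kodaira} says that
a compact hypersurface $X\subset Y$ whose normal bundle satisfies
$H^1(X,N)=0$ is a member $X_{t_0}$ of a complete family; the base $M$ is its
moduli space. Grauert's theorem \cite[Theorem I.8.5]{BHPV} says that, for a
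vector bundle $E$ on $F$, the function $t\mapsto\dim H^i(X_t,E|_{X_t})$ is
upper semicontinuous, and that where it is constant $R^i\nu_*E$ is locally
free with fibres $H^i(X_t,E|_{X_t})$. For a complete family, therefore, the
set
$$
M_0=\{t\in M\mid H^1(X_t,\cO_{X_t})=0\}
$$
is open, and over $M_0$
\begin{equation}
\nu_*\cO_F=\cO_M,\qquad \ko:TM\stackrel{\sim}{\lon}\nu_*N_F,\qquad
R^1\nu_*\cO_F=0. \label{images}
\end{equation}

\paragraph{3. The main theorem.}
For rational curves in a surface with normal bundle $\cO(1)$ or $\cO(2)$,
the theorem below goes back to Hitchin \cite{Hitchin}. The general case is
due to Merkulov and Pedersen \cite{MP}. They differentiate the transition
functions of $Y$ twice, combine two \v{C}ech cochains into a cocycle, split
it, and check how the resulting Christoffel symbols depend on the choices.
Gundry \cite{Gundry} gives an account of this splitting method for manifolds
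fibred over $\CP^1$. Merkulov \cite[Corollary 5]{Merkulov} outlines a second
proof, which uses an auxiliary line bundle on $Y$ and an extension comparing
two embeddings of $X_t$ to second order.

From \cite{MP} we keep the idea of turning second derivatives of the
equations of $X_t$ into Christoffel symbols by means of the Kodaira map. We
also borrow a principle familiar in web geometry \cite{GL}: asking that
given hypersurfaces be totally geodesic is a linear condition on the
connection. The simplification is that the second fundamental forms of all
the $P_y$ make up a section of a single sheaf, whose direct image is exactly
the sheaf of differences of projective structures. No cocycle has to be
computed, and no independence of choices has to be checked afterwards.

\begin{theorem}[Merkulov--Pedersen]\label{main}
Let $X\subset Y$ be a compact complex hypersurface with normal bundle $N$,
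and suppose that $H^1(X,N)=0$ and $H^1(X,\cO_X)=0$. Then the neighbourhood
$M_0$ of the point $t_0$ representing $X$ in its moduli space carries a
canonical projective structure, for which $P_y\cap M_0$ is totally geodesic
for every $y\in Y$.
\end{theorem}
{\em Proof}. We work over $M_0$, and may assume $\dim M>0$. Define a sheaf
$\cQ$ on $F$ by the exact sequence
\begin{equation}
0\lon\nu^*\Omega\xrightarrow{\ b\,\mapsto\,b\odot df\ }
N_F\otimes\nu^*S^2\Omega\lon\cQ\lon0. \label{up}
\end{equation}
The first map is injective because, by completeness, $df\neq0$ on a dense
subset of each fibre, and a product of non-zero linear forms is non-zero. By
(\ref{images}), the direct image of (\ref{up}) is the exact sequence
\begin{equation}
0\lon\Omega\xrightarrow{\ b\,\mapsto\,b\odot\id\ }TM\otimes S^2\Omega
\stackrel{\rho}{\lon}\nu_*\cQ\lon0, \label{down}
\end{equation}
where $\rho(A)$ is the class of $df\circ A$.

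Let $\nabla$ be a connection on an open set $U\subset M_0$. On $F$ the rule
(\ref{leibniz}) becomes $\nabla d(gf)=g\,\nabla df+dg\odot df$. So the class
of $\nabla df$ in $\cQ$ is the same for all defining functions, and we get a
section $\II(\nabla)$ of $\nu_*\cQ$ over $U$. By (\ref{change}),
$$
\II(\nabla+A)=\II(\nabla)-\rho(A).
$$
Since $\rho$ is onto, connections with $\II=0$ exist near every point. Since
the kernel of $\rho$ consists of the tensors $b\odot\id$, they form exactly
one projective equivalence class there. Thus the equation $\II=0$, which
involves no choices, defines a projective structure on $M_0$.

Now let $\II(\nabla)=0$ and $t\in P_y\cap U$. Near $(y,t)$ we have
$\nabla df=b\odot df$ on $F$, for some local section $b$ of $\nu^*\Omega$.
Extend $b$ off $F$. Anything vanishing on $F$ is divisible by $f$, so
$$
\nabla df=b\odot df+f\,c
$$
near $(y,t)$ in $Y\times M$, with $c$ holomorphic. If $\gamma$ is a geodesic
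with $\gamma(0)=t$, then by (\ref{along}) the function $u(s)=f(y,\gamma(s))$
satisfies the linear equation
\begin{equation}
u''=2\,b(\gamma')\,u'+c(\gamma',\gamma')\,u. \label{ode}
\end{equation}
If $\gamma$ is tangent to $P_y$ at $t$, then $u(0)=u'(0)=0$. Hence
$u\equiv0$, and $\gamma$ remains in $P_y$ near $t$. \hfill$\Box$

\vspace{2mm}
The hypothesis $H^1(X,N)=0$ served only to supply a complete family, and the
proof applies to the whole of $M_0$. This gives the global statement of
\cite{MP} as well.

\begin{corollary}\label{global}
If $\{X_t\mid t\in M\}$ is a complete family of compact complex
hypersurfaces in $Y$ and $H^1(X_t,\cO_{X_t})=0$ for every $t$, then all of
$M$ carries a canonical projective structure for which every $P_y$ is
totally geodesic.
\end{corollary}

Equation (\ref{ode}) holds at singular points of $\nu(\mu^{-1}(y))$ too, so
any geodesic starting in the Zariski tangent space of this set remains in
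the set. The equation also recovers the description of geodesics in
\cite{MP}. Let $\gamma(0)=t$ and $\gamma'(0)=v\neq0$, and let $y$ vary in
$X_t$. Then $f(y,\gamma(s))=df(v)\,h(y,s)$, where $h$ is the solution of
(\ref{ode}) with $h=0$ and $h'=1$ at $s=0$. For small $s$ the function $h$
is $s$ times a unit. As $X_t$ is compact, the hypersurfaces $X_{\gamma(s)}$
with small $s\neq0$ all cut out the same divisor on $X_t$, namely that of
the section $\ko_t(v)$.

\paragraph{4. Uniqueness and examples.}
The following complement is not needed for Theorem~\ref{main}. It shows that
the structure above is the one constructed in \cite{MP,Merkulov}, and that
it can be computed at generic points of $F$.

\begin{proposition}\label{unique}
Let $\nabla$ be a connection on an open set $U\subset M_0$. If $\II(\nabla)$
vanishes on a dense open subset of $\nu^{-1}(U)$, then $\nabla$ represents
the canonical projective structure. This is the case whenever all the
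$P_y\cap U$ are totally geodesic for $\nabla$.
\end{proposition}
{\em Proof}. Let $F^\circ\subset\nu^{-1}(U)$ be the set where $df\neq0$.
There $\ker df=T_tP_y$, and $\cQ$ is the vector bundle of $N_F$-valued
quadratic forms on $\ker df$. Thus $\II(\nabla)$ is, up to sign, the usual
second fundamental form of $P_y$, and the last assertion follows from
(\ref{along}).

If $\II(\nabla)$ vanishes on a dense open set, it vanishes on $F^\circ$ by
continuity. Shrink $U$ to a coordinate ball on which $\II(\nabla)=\rho(A)$.
Then $df\circ A=b\odot df$ on $F^\circ$, with $b$ holomorphic. In the
standard Hermitian norms,
$$
|b|\,|df|\leq|b\odot df|=|df\circ A|\leq|A|\,|df|,
$$
so $|b|\leq|A|$. By Riemann's extension theorem $b$ extends across the
analytic set $df=0$. Hence $\II(\nabla)=\rho(A)=0$. \hfill$\Box$

\vspace{2mm}
Suppose first that the complete family is an open part of a linear system,
as for the $(1,n)$-curves on the quadric $\CP^1\times\CP^1$ treated in
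\cite{MP}. In affine coordinates on $M$ one may take $f$ to be
affine-linear in $t$. The flat connection $\nabla^0$ then has
$\nabla^0df=0$, so the canonical structure is flat.

For a curved example (compare \cite{Hitchin}), let $(z,\eta)$ be affine
coordinates on the quadric, and let $Y$ be the double cover $w^2=z-\eta$ of
a neighbourhood of the diagonal, branched along the diagonal. The branch
curve is rational with normal bundle $\cO(1)$. For small $t=(t_1,t_2)$ put
$r=t_1z+t_2$. The $(1,1)$-curves
$$
r^2=(z-\eta)(1+t_1r)
$$
touch the diagonal and lift to the curves $w=r(1+t_1r)^{-1/2}$ in $Y$. These
form a complete family, since $\ko_0(v)=\pm(v_1z+v_2)$. At a generic point
of $F$ we may take
$$
f=q(t)-1,\qquad q(t)=r\left(\frac{r}{z-\eta}-t_1\right).
$$
For each $y$ the quadratic form $q$ has determinant $-1/4$, so its
polarization satisfies $q(t)q(v)-q(t,v)^2=-\frac14(t\wedge v)^2$, where
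$t\wedge v=t_1v_2-t_2v_1$. On $F$ we have $q(t)=1$, $df(v)=2q(t,v)$ and
$df(t)=2$. Therefore
$$
\nabla^0df(v,v)=2q(v)=\tfrac12\,df(v)^2-\tfrac14\,(t\wedge v)^2\,df(t).
$$
The first term on the right is zero in $\cQ$. By (\ref{change}) and
Proposition~\ref{unique}, the canonical structure is represented by
$\nabla^0+A$ with $A(v,v)=-\frac14(t\wedge v)^2\,t$. With $t_1$ as
parameter, its geodesics solve the classical equation
$$
\frac{d^2t_2}{dt_1^2}=-\frac14\left(t_1\frac{dt_2}{dt_1}-t_2\right)^3 .
$$

\end{document}
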